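\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\EM}{\mathsf{EM}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\type}{\operatorname{type}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\qvdash}{\mathrel{{?}{\vdash}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{statement}[theorem]{Statement}

\title{The weakness of Ramsey-like theorems under\\ arithmetic and hyperarithmetic reductions}
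\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Levy Patey and Mimouni proved that the Erd\H{o}s-Moser theorem admits strong cone avoidance for arithmetic reductions, and left the hyperarithmetic case open. We determine exactly which Ramsey-like theorems for pairs admit strong cone avoidance for arithmetic reductions. In particular, if $B$ is not arithmetic, every finite coloring of pairs takes at most two colors on some infinite set in which $B$ is not arithmetic. For hyperarithmetic reductions we obtain the exact classification in every dimension. It covers the Erd\H{o}s-Moser theorem, yields the free set, thin set and rainbow Ramsey theorems, and shows that the optimal number of colors for $n$-tuples is $2^{n-1}$. We also prove that, from triples on, arithmetic reductions require more colors than either Turing or hyperarithmetic reductions.
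\end{abstract}

\section{Introduction}

We study which sets an arbitrary instance of a Ramsey-type theorem can encode into its solutions, when the decoding is arithmetic or hyperarithmetic. Write $[X]^n$ for the set of $n$-element subsets of $X$. Tournaments on $\omega$ correspond to colorings $f:[\omega]^2\to 2$, and a set $H$ is then \emph{transitive} if $f(x,z)\in\{f(x,y),f(y,z)\}$ for all $x<y<z$ in $H$.

\begin{statement}[Erd\H{o}s-Moser theorem]
$\EM$: every $f:[\omega]^2\to 2$ has an infinite transitive set.
\end{statement}

\begin{statement}[Thin set theorem]
$\RT^n_{<\infty,\ell}$: for every $k$, every $f:[\omega]^n\to k$ takes at most $\ell$ colors on some infinite set.
\end{statement}

Both fit into a family introduced by Patey~\cite{patey}. A \emph{pattern} is a coloring $P:[m]^n\to k$ with $m\geq n$. A set $H$ \emph{realizes} $P$ for $f$ if there are $x_0<\dots<x_{m-1}$ in $H$ with $f(\{x_i:i\in u\})=P(u)$ for all $u\in[m]^n$.

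\begin{statement}[Ramsey-like theorems]
For a set $\W$ of patterns, $\RT^n_k(\W)$ says that every $f:[\omega]^n\to k$ has an infinite set realizing no pattern of $\W$.
\end{statement}

Given a reducibility $\leq_r$, such a statement admits \emph{strong cone avoidance for $\leq_r$} if, whenever $B\not\leq_r Z$, every instance has a solution $H$ with $B\not\leq_r Z\oplus H$. No restriction is put on the complexity of the instance. Our results are expressed through the following weakening of homogeneity.

\begin{definition}
A \emph{block decomposition} of $H$ is a finite or infinite sequence $F_0<F_1<\cdots$ of non-empty sets with union $H$. The \emph{type} of a finite $u\subseteq H$ lists the non-zero numbers among $|u\cap F_0|,|u\cap F_1|,\dots$ in order. Thus the type of an $n$-element set is one of the $2^{n-1}$ compositions of $n$.

The set $H$ is \emph{block-homogeneous} for $f:[\omega]^n\to k$ if there are a block decomposition and a map $\chi$ from the compositions of $n$ to $k$ such that $f(u)=\chi(\type u)$ for all $u\in[H]^n$. A pattern $P:[m]^n\to k$ is a \emph{block pattern} if $\{0,\dots,m-1\}$ is block-homogeneous for $P$.
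\end{definition}

For pairs, this means one color inside the blocks and one color across them. Such a set is transitive: if $x<y<z$, then $x$ and $z$ share a block exactly when both $x,y$ and $y,z$ do.

\subsection{Ramsey-like theorems under Turing reductions}

Strong cone avoidance for Turing reductions was proved by Dzhafarov and Jockusch~\cite{dj} for the pigeonhole principle, and by Wang~\cite{wang} for the free set theorem and for $\RT^n_{<\infty,\ell}$ with $\ell$ large. Cholak and Patey~\cite{cp} showed that the least such $\ell$ is the $n$th Catalan number, and that it drops to $2^{n-1}$ when $B$ is not arithmetic in $Z$.

Block-homogeneity is due to Patey~\cite{patey}, under the name $\mathsf{ARITH}$-$\mathsf{SCA}$-$\RT^n_k$, and $\mathsf{LARGE}_k$ for pairs. He showed that it is the strongest Ramsey-like statement whose solutions can avoid computing a given non-arithmetic set. These results concern the sets that a solution computes, and give no control of its iterated jumps.

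\subsection{Ramsey-like theorems under stronger reductions}

Monin and Patey~\cite{mp} proved strong cone avoidance of the pigeonhole principle for both arithmetic and hyperarithmetic reductions. Levy Patey and Mimouni~\cite{lpm} extended the arithmetic result to $\EM$. They expected the hyperarithmetic result to extend as well, but did not prove it. To our knowledge, nothing was known for these reductions beyond $\EM$ and its consequences.

Our first theorem strengthens the main theorem of~\cite{lpm} from transitivity to block-homogeneity.

\begin{maintheorem}\label{main:arith}
Suppose that none of $B_0,B_1,\dots$ is arithmetic in $Z$. Then every $f:[\omega]^2\to k$ has an infinite block-homogeneous set $H$ such that no $B_i$ is arithmetic in $Z\oplus H$.
\end{maintheorem}

The second settles the hyperarithmetic case for $\EM$, and holds in every dimension.

\begin{maintheorem}\label{main:hyp}
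Suppose that none of $B_0,B_1,\dots$ is hyperarithmetic in $Z$. Then for every $n\geq1$, every $f:[\omega]^n\to k$ has an infinite block-homogeneous set $H$ such that no $B_i$ is hyperarithmetic in $Z\oplus H$. The blocks $F_s$ can be taken finite, with $|F_s|>s$.
\end{maintheorem}

Taking $Z=\emptyset$ and including Kleene's $\mathcal{O}$ among the $B_i$, one also gets $\omega_1^H=\omega_1^{CK}$. The free set and rainbow Ramsey theorems are treated in Corollary~\ref{cor:free}. Both main theorems are optimal among Ramsey-like statements.

\begin{maintheorem}\label{main:class}
Let $\W$ be a set of patterns for $n$-tuples and $k$ colors.
\begin{enumerate}
\item[(1)] If $\W$ contains no block pattern, then $\RT^n_k(\W)$ admits strong cone avoidance for hyperarithmetic reductions, and also for arithmetic reductions when $n=2$.
\item[(2)] If $\W$ contains a block pattern, then strong cone avoidance fails for Turing, arithmetic and hyperarithmetic reductions.
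\end{enumerate}
In particular, $\RT^n_{<\infty,\ell}$ admits strong cone avoidance for hyperarithmetic reductions if and only if $\ell\geq 2^{n-1}$.
\end{maintheorem}

So, for Ramsey-like theorems for pairs, strong cone avoidance for Turing reductions implies it for the other two. For arithmetic reductions, this implication breaks down at triples. Let $\beta_j$ be the number of weak orders (total preorders) on $j$ points.

\begin{maintheorem}\label{main:lower}
For every $n\geq2$, there is a coloring of $[\omega]^n$ with $2\beta_{n-1}$ colors such that $\emptyset^{(\omega)}$ is arithmetic in every infinite set omitting a color.
\end{maintheorem}

The least $\ell$ for which $\RT^n_{<\infty,\ell}$ admits strong cone avoidance is therefore as follows.
\begin{center}
\begin{tabular}{l|cccc}
Reduction & $n=2$ & $n=3$ & $n=4$ & $n=5$\\ \hline
Turing~\cite{cp} & 2 & 5 & 14 & 42\\
arithmetic & 2 & $\geq6$ & $\geq26$ & $\geq150$\\
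hyperarithmetic & 2 & 4 & 8 & 16
\end{tabular}
\end{center}

For arithmetic reductions and $n\geq3$ we have only the lower bound, and we do not prove that any finite $\ell$ suffices. The strictness of the free set, thin set and rainbow Ramsey hierarchies, which motivates~\cite{mp,lpm}, is not settled here either. Finally, \cite{lpm} also contains a version for each level $\Sigma^0_m$. Proposition~\ref{prop:layer} shows that Main Theorem~\ref{main:arith} has no such version.

\subsection{Definitions and notation}

The letters $\sigma,\tau,\rho$ denote finite subsets of $\omega$, and $\sigma<\tau$ means that $x<y$ for all $x\in\sigma$ and $y\in\tau$. For a family $\C$ of finite sets, put
\[ \C/\tau=\{\rho:\tau<\rho \text{ and } \tau\cup\rho\in\C\}. \]
A function $h$ \emph{dominates} $\mu$ if $h(x)\geq\mu(x)$ for all large $x$. A \emph{Scott set} is a Turing ideal $\M$ in which every infinite binary tree has a path. A \emph{code} for $\M$ is a set whose columns list $\M$. Every $Y$ belongs to a Scott set with a code computable in $Y'$.

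Given an ultrafilter $p$, ``$p$-almost every'' means ``on a set belonging to $p$''. If $U$ is a non-principal ultrafilter on $\omega$ and $g$ is a finite coloring of pairs, we put
\[ g^U(x)=\lim_{y\to U}g(x,y),\qquad \lambda^U(g)=\lim_{x\to U}g^U(x). \]

\subsection{Organization of this paper}

Section~\ref{s:picture} is an informal overview. Section~\ref{s:large} builds a sequence of ultrafilters, which Section~\ref{s:forcing} turns into a notion of forcing with an arithmetic forcing question. Main Theorem~\ref{main:arith} is proved in Section~\ref{s:arith}. Section~\ref{s:hyp}, which is independent of these, proves Main Theorem~\ref{main:hyp}. Section~\ref{s:opt} contains the lower bounds.

\section{The big picture}\label{s:picture}

In both constructions, $H$ is a union of finite $f$-homogeneous sets placed far apart. Since $f$ is arbitrary, we use the compactness argument familiar from~\cite{dj,wang,lpm}: we ask whether \emph{every} coloring has a finite homogeneous set with a desired property. If so, then $f$ has one. If not, some simple coloring $g$ has none, and the property can be avoided by making the rest of $H$ homogeneous for $g$. For transitivity such commitments are cheap. For homogeneity they force $H$ to be sparse, and if all of them are made, $H$ dominates every function of the ground model.

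For hyperarithmetic reductions this does no harm when the ground model is a possibly ill-founded $\omega$-model of set theory. We make $H$ generic over such a model, so that everything hyperarithmetic in $H$ lies in the generic extension.

For arithmetic reductions it is fatal, because $\emptyset^{(\omega)}$ is arithmetic in any function dominating all arithmetic functions. We therefore give each block a nested structure, in which every pair has a level. A commitment of complexity $m$ constrains only the pairs of level above $m$. The coloring $f$ gets one color at each level, and at the end we keep infinitely many levels of the same color and discard the others.

One difficulty remains. A commitment to $g$ can be kept forever only if it uses the limit color of $g$, and the limit coloring is more complex than $g$. Repeating the compactness argument at that higher complexity would start an infinite regress. We stop it by applying the minimal classes of Monin and Patey~\cite{mp} to the objects of the previous level (Lemma~\ref{lem:hit}).

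\section{Ideals and largeness}\label{s:large}

Fix $Z$. In Sections~\ref{s:large} to~\ref{s:arith}, \emph{arithmetic} means arithmetic in $Z$, and a \emph{coloring} is a finite coloring of pairs.

\subsection{Minimal ideals}

Let $\Omega$ be a computable set of finite objects. An \emph{ideal} on $\Omega$ is a non-empty class of subsets of $\Omega$ closed under subsets and finite unions. It is \emph{proper} if it does not contain $\Omega$, and \emph{tame} if it is a $\Sigma^0_2(Y)$ class for some arithmetic $Y$. An ultrafilter \emph{avoids} $\I$ if it contains no member of $\I$. Every set outside $\I$ belongs to an ultrafilter avoiding $\I$.

By compactness, $\Pi^0_1(Y)$ classes are closed under existential quantification over sets. Hence the ideal generated by a $\Sigma^0_2(Y)$ class is $\Sigma^0_2(Y)$, uniformly, and its properness is a $\Pi^0_2(Y)$ statement. Also, a non-empty $\Sigma^0_2(Y)$ class has a member in every Scott set containing $Y$.

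By an \emph{$\M$-open class} we mean a class of the form $\{A\subseteq\Omega:$ some finite subset of $A$ is in $E\}$, where $E$ is c.e.\ in a member of $\M$. The next lemma is the minimal class construction of~\cite{mp}, stated for ideals.

\begin{lemma}\label{lem:minimal}
Let $\I$ be a proper $\Sigma^0_2(Y)$ ideal on $\Omega$, and let $\M\ni Y$ be a Scott set with an arithmetic code. There is a tame proper ideal $\J\supseteq\I$ such that:
\begin{enumerate}
\item[(1)] for every $A\subseteq\Omega$ in $\M$, either $A\in\J$ or $\Omega\setminus A\in\J$;
\item[(2)] for every $\M$-open class $\A$, either every set outside $\J$ is in $\A$, or there is some $A\in\M$ with $A\notin\A$ and $\Omega\setminus A\in\J$.
\end{enumerate}
Both properties pass to every larger proper ideal.
\end{lemma}

\begin{proof}
Using the code $M$, list the $\M$-open classes as $\A_0,\A_1,\dots$. Start with $\J^0=\I$. Let $\J^{e+1}$ be the ideal generated by $\J^e$ and all sets outside $\A_e$, if this ideal is proper, and let $\J^{e+1}=\J^e$ otherwise. Each $\J^e$ is $\Sigma^0_2$ in a member of $\M$, and $M''$ can run the construction. So $\J=\bigcup_e\J^e$ is tame and proper.

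For (1), consider the stage devoted to the class of sets meeting $A$. Either $\Omega\setminus A$ is added at that stage, or adding it would make the ideal improper, in which case $A$ is already in the ideal.

For (2), let $\A=\A_e$. If the sets outside $\A$ were added, the first alternative holds. Otherwise there are $A_1,\dots,A_r\notin\A$ with $\Omega\setminus\bigcup_iA_i\in\J^e$. Such $r$-tuples form a non-empty class that is $\Sigma^0_2$ in a member of $\M$, so we may take one in $\M$. Some $A_i$ is not in $\J$, and then $\Omega\setminus A_i\in\J$ by (1).
\end{proof}

\subsection{Nests}

\begin{definition}
A \emph{nest of height $0$} is an integer $x$, with support $\{x\}$. A \emph{nest of height $m+1$} is a non-empty finite sequence $s=(b_1,\dots,b_r)$ of nests of height $m$, its \emph{children}, with $\supp b_1<\dots<\supp b_r$. Its support is the union of theirs. Let $\Omega_m$ be the set of nests of height $m$.

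The \emph{subnests} of a nest are itself, its children, their children, and so on. The \emph{level} of a pair $x<y$ in its support is the least height of a subnest whose support contains both.
\end{definition}

A nest $s\in\Omega_{m+1}$ has \emph{top color $v$} for $g$ if $g(x,y)=v$ whenever $x<y$ come from different children of $s$. A nest with one child has every top color. A set $W\subseteq\Omega_{m+1}$ is \emph{upward closed} if $s\in W$ whenever some subsequence of $s$ is in $W$. An ultrafilter $p$ on $\Omega_m$ is \emph{concentrated} if
\[ U_p=\{X\subseteq\omega:\supp b\subseteq X\text{ for $p$-almost every }b\} \]
is a non-principal ultrafilter on $\omega$.

\subsection{From one height to the next}\label{s:step}

Throughout this subsection, $\I$ is a proper $\Sigma^0_2(Y)$ ideal on $\Omega_m$ such that every ultrafilter avoiding $\I$ is concentrated, and $\M\ni Y$ is a Scott set with an arithmetic code. The code gives a uniform list $g_0,g_1,\dots$ of the colorings in $\M$, each with its number of colors.

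\begin{lemma}\label{lem:lambda}
There is a tame proper ideal $\J\supseteq\I$ satisfying Lemma~\ref{lem:minimal}, and an arithmetic function $e\mapsto\lambda(g_e)$, such that $\lambda^{U_p}(g)=\lambda(g)$ for every coloring $g\in\M$ and every $p$ avoiding $\J$.
\end{lemma}

\begin{proof}
First take the ideal given by Lemma~\ref{lem:minimal}, and let $p$ avoid it. We have $g_e^{U_p}(x)=v$ if and only if $p$ contains
\[ \{b:\{x\}<\supp b\text{ and }g_e(x,y)=v\text{ for all }y\in\supp b\}. \]
This set is in $\M$, so by Lemma~\ref{lem:minimal}(1) it is in $p$ if and only if it is outside the ideal. Thus $g_e^*=g_e^{U_p}$ does not depend on $p$, and $(e,x)\mapsto g_e^*(x)$ is arithmetic.

Now, for $e=0,1,\dots$ in turn, add to the ideal the set of $b$ such that $g_e^*$ is not constantly $v$ on $\supp b$, where $v$ is the least color that keeps the ideal proper. Put $\lambda(g_e)=v$. Such a color exists: take $\lambda^{U_p}(g_e)$ for any $p$ avoiding the current ideal. A single arithmetic oracle runs this process, so the resulting ideal $\J$ is tame.
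\end{proof}

Fix $\J$ and $\lambda$. For product colorings, $\lambda(g\times g')=(\lambda(g),\lambda(g'))$.

\begin{definition}
An upward closed set $W\subseteq\Omega_{m+1}$ in $\M$ is \emph{avoidable} if there are a set $A\in\M$ with $\Omega_m\setminus A\in\J$ and a coloring $g\in\M$ such that no nest in $W$ has all its children in $A$ and has top color $\lambda(g)$ for $g$. Otherwise $W$ is \emph{unavoidable}.
\end{definition}

Avoidability is an arithmetic property of an index for $W$. The set $\Omega_{m+1}$ is unavoidable, as nests with one child show. The definition mentions only parameters from $\M$, yet it has consequences for arbitrary sets and colorings.

\begin{lemma}\label{lem:hit}
Let $W$ be unavoidable and let $g\in\M$ be a coloring. For every set $A\subseteq\Omega_m$ outside $\J$ and every coloring $f$, some $s\in W$ has all its children in $A$, has top color $\lambda(g)$ for $g$, and has a top color for $f$.
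\end{lemma}

\begin{proof}
Fix the number $k$ of colors of $f$. Let $\A$ be the class of sets $A$ for which the conclusion holds for all $k$-colorings $f$. By compactness, $\A$ is $\M$-open. It suffices to rule out the second alternative of Lemma~\ref{lem:minimal}(2).

Suppose that $A\in\M$, $A\notin\A$ and $\Omega_m\setminus A\in\J$. The $k$-colorings for which the conclusion fails on $A$ form a non-empty $\Pi^0_1$ class with parameters in $\M$. Choose a member $g'\in\M$. Then $A$ and $g\times g'$ witness that $W$ is avoidable, a contradiction.
\end{proof}

\begin{lemma}\label{lem:meet}
The intersection of two unavoidable sets is unavoidable.
\end{lemma}

\begin{proof}
Let $W_1,W_2$ be unavoidable, and let $A,g$ be candidate witnesses for $W_1\cap W_2$. Put $v=\lambda(g)$ and choose $p$ avoiding $\J$. The set
\[ A_1=\{b\in A: g^{U_p}(x)=v\text{ for all }x\in\supp b\} \]
is in $p$. By Lemma~\ref{lem:hit}, some $s_1\in W_1$ has its children in $A_1$ and has top color $v$ for $g$. By the choice of $A_1$, the set
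\[ A_2=\{b\in A:\supp s_1<\supp b,\ g(x,y)=v\text{ for all }x\in\supp s_1,\ y\in\supp b\} \]
is also in $p$. So some $s_2\in W_2$ has its children in $A_2$ and has top color $v$ for $g$. The concatenation of $s_1$ and $s_2$ lies in $W_1\cap W_2$, has its children in $A$, and has top color $v$ for $g$.
\end{proof}

Let $\I^+$ be the ideal on $\Omega_{m+1}$ generated by the following sets:
\begin{enumerate}
\item[(i)] $\{s:$ some child of $s$ is in $I\}$, for $I\in\J$;
\item[(ii)] $\{s:s$ has a child in $A$ and a child outside $A\}$, for $A\subseteq\Omega_m$;
\item[(iii)] $\{s:s$ has no top color for $f\}$, for an arbitrary coloring $f$;
\item[(iv)] $\{s:s$ does not have top color $\lambda(g)$ for $g\}$, for a coloring $g\in\M$;
\item[(v)] $\Omega_{m+1}\setminus W$, for $W$ unavoidable.
\end{enumerate}
For an ultrafilter $p$ on $\Omega_{m+1}$, let $\pi(p)$ be its image under the map sending a nest to its first child.

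\begin{lemma}\label{lem:next}
The ideal $\I^+$ is tame and proper. If $p$ avoids $\I^+$, then $\pi(p)$ avoids $\J$, and for every $A\in\pi(p)$, $p$-almost every nest has all its children in $A$. Moreover, $U_p=U_{\pi(p)}$, so $p$ is concentrated.
\end{lemma}

\begin{proof}
The generators (i)--(iii) depend computably on a parameter ranging over a $\Sigma^0_2$ class with an arithmetic oracle. The generators (iv) and (v) are uniformly computable in an arithmetic oracle. So $\I^+$ is tame.

Consider finitely many generators. By taking unions and products, and by Lemma~\ref{lem:meet}, we may assume that there is one each of kinds (i), (iii), (iv) and (v), given by $I$, $f$, $g$ and $W$. Choose a set $A'\notin\J$ that is disjoint from $I$ and is not split by any of the sets $A$ occurring in (ii). Lemma~\ref{lem:hit}, applied to $W$, $g$, $A'$ and $f$, gives a nest outside all these generators. So $\I^+$ is proper. The remaining claims follow from (i) and (ii).
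\end{proof}

\subsection{The $(p_m)_{m\in\omega}$ sequence}

\begin{proposition}\label{prop:tower}
There are Scott sets $\M_0\subseteq\M_1\subseteq\cdots$ with $Z^{(m)}\in\M_m$, ultrafilters $p_m$ on $\Omega_m$, and a non-principal ultrafilter $U$ on $\omega$, such that the following hold for every $m$.
\begin{enumerate}
\item[(1)] $U_{p_m}=U$. If $A\in p_m$ and $N\geq m$, then $p_N$-almost every nest has all its subnests of height $m$ in $A$.
\item[(2)] For every coloring $f$, there is a color $c_{m+1}(f)$ that is a top color for $f$ of $p_{m+1}$-almost every nest. If $f\in\M_m$, we may take $c_{m+1}(f)=\lambda^U(f)$.
\item[(3)] Let $(W_x)_{x\in\omega}$ be upward closed subsets of $\Omega_{m+1}$, uniformly computable in a member of $\M_m$. There is an arithmetic set $Q$ such that $W_x\in p_{m+1}$ for $x\in Q$, while for $x\notin Q$ there are $A\in p_m$ and a coloring $g\in\M_m$ such that no nest in $W_x$ has all its children in $A$ and has top color $\lambda^U(g)$ for $g$.
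\end{enumerate}
\end{proposition}

\begin{proof}
Let $\I_0$ be the ideal of finite subsets of $\Omega_0=\omega$. Given a tame $\I_m$, choose a Scott set $\M_m$ with an arithmetic code that contains $Z^{(m)}$, an oracle in which $\I_m$ is $\Sigma^0_2$, and the code of $\M_{m-1}$ if $m>0$. Apply Section~\ref{s:step} and put $\I_{m+1}=\I_m^+$.

The ultrafilters avoiding $\I_m$ form a non-empty compact Hausdorff space $K_m$, and $\pi:K_{m+1}\to K_m$ is continuous. The inverse limit is therefore non-empty: there are $p_m\in K_m$ with $\pi(p_{m+1})=p_m$ for all $m$. Put $U=U_{p_0}$.

Item (1) follows by iterating Lemma~\ref{lem:next}. That lemma also shows that $p_m$ avoids the ideal $\J$ used at stage $m$, so the function $\lambda$ of that stage agrees with $\lambda^U$. Item (2) now follows from the generators (iii) and (iv). For (3), let $Q$ be the set of $x$ such that $W_x$ is unavoidable, and use the generators (v).
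\end{proof}

\section{Forcing framework}\label{s:forcing}

Fix the objects of Proposition~\ref{prop:tower}, and an arbitrary infinite set $L$ of positive integers. An \emph{$L$-subset} of a nest is a subset of its support all of whose pairs have their level in $L$. Sets with at most one element qualify. An $L$-subset of a subnest is an $L$-subset of the whole nest.

\subsection{Thick families}

We say that a property holds of \emph{typical nests} if, for all large $N$, it holds of $p_N$-almost every nest of height $N$. This is preserved by finite conjunctions.

\begin{definition}
A family $\C$ of finite sets is \emph{thick} if $\emptyset\in\C$ and, for every $\tau\in\C$, typical nests $b$ satisfy $\tau\cup\rho\in\C$ for all $L$-subsets $\rho$ of $b$.
\end{definition}

The intersection of two thick families is thick. Typical nests lie above any given integer, so $\C/\tau$ is thick whenever $\C$ is thick and $\tau\in\C$. Every thick family has a non-empty member.

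\begin{proposition}\label{prop:key}
Let $(E_x)_{x\in\omega}$ be families of finite sets such that $E=\{(x,\tau):\tau\in E_x\}$ is arithmetic. There is an arithmetic set $Q$ such that:
\begin{enumerate}
\item[(1)] if $x\in Q$, then $E_x$ meets every thick family;
\item[(2)] if $x\notin Q$, then $E_x$ is disjoint from some thick family.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $m$ with $E\in\M_m$ and $m+1\in L$. Let $W_x$ be the set of nests of height $m+1$ having an $L$-subset in $E_x$. These sets are upward closed. They are uniformly computable in $E$, since only the finite set $L\cap[1,m+1]$ is involved. Let $Q$ be given by Proposition~\ref{prop:tower}(3).

Suppose that $x\in Q$ and that $\C$ is thick. A typical nest has a subnest in $W_x$, by Proposition~\ref{prop:tower}(1), and has all its $L$-subsets in $\C$. So $E_x$ meets $\C$.

Suppose that $x\notin Q$, with witnesses $A$ and $g$, and put $v=\lambda^U(g)$. Let $\Sigma$ be the set of $s\in\Omega_{m+1}$ such that all children of $s$ are in $A$, $s$ has top color $v$ for $g$, and $g^U$ is constantly $v$ on $\supp s$. Let $\C$ consist of the $L$-subsets of members of $\Sigma$. Since $\Sigma\cap W_x=\emptyset$, we have $\C\cap E_x=\emptyset$. Since $(a)\in\Sigma$ for $p_m$-almost every $a$, we have $\emptyset\in\C$.

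It remains to check thickness. Let $\tau$ be an $L$-subset of $s\in\Sigma$. For $N>m$, $p_N$-almost every $b$ has the following properties:
\begin{itemize}
\item all its subnests of height $m$ are in $A$;
\item every $z\in\supp b$ lies above $\supp s$ and satisfies $g^U(z)=v$, and $g(y,z)=v$ for all $y\in\supp s$;
\item every pair in $\supp b$ of level greater than $m$ has $g$-color $v$.
\end{itemize}
The first two follow from Proposition~\ref{prop:tower}(1). The third follows from (1) and (2), as $g\in\M_r$ for all $r\geq m$.

Append to $s$ all the subnests of $b$ of height $m$, in increasing order. By these properties, the resulting nest $s'$ is in $\Sigma$. Let $\rho$ be an $L$-subset of $b$. A pair from $\tau\cup\rho$ inside one child of $s'$ keeps the level it had in $s$ or in $b$. Every other pair has level $m+1\in L$. So $\tau\cup\rho$ is an $L$-subset of $s'$, and belongs to $\C$.
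\end{proof}

\subsection{Forcing conditions}

\begin{definition}
A \emph{condition} is a pair $(\sigma,\C)$, where $\C$ is thick and $\sigma<\tau$ for all $\tau\in\C$. We call $\sigma$ its \emph{stem}. Its \emph{extensions} are the conditions $(\sigma\cup\tau,\D)$ with $\tau\in\C$ and $\D\subseteq\C/\tau$.
\end{definition}

Extension is reflexive and transitive. A filter determines the set $G$ that is the union of its stems, and each of these stems is an initial segment of $G$.

We use ordinary strong forcing for arithmetic sentences in $G$ and $Z$, built with $\neg$, $\vee$ and $\exists$. A condition forces $t\in G$ if $t$ is in its stem, and forces an atomic sentence not involving $G$ if that sentence is true. It forces a disjunction or an existential sentence if it forces a disjunct or an instance. It forces $\neg\varphi$ if none of its extensions forces $\varphi$. As usual, forcing persists under extension and each sentence is decided by a dense set of conditions. If a filter decides all sentences, then a sentence is true of $G$ exactly when a member of the filter forces it.

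\subsection{Forcing question}

As in~\cite{mp,lpm}, the question will depend only on the stem.

\begin{lemma}\label{lem:question}
For every formula $\varphi(\bar x)$, there is an arithmetic relation $\sigma\qvdash\varphi(\bar x)$ between $\sigma$ and $\bar x$ with the following property. Every condition with stem $\sigma$ has an extension forcing $\varphi(\bar x)$ if the relation holds, and an extension forcing $\neg\varphi(\bar x)$ if it fails.
\end{lemma}

\begin{proof}
We argue by induction on $\varphi$. For an atomic formula not involving $G$, use its truth value. For $t\in G$, ask whether $t\in\sigma$. If not, remove from $\C$ all sets with an element $\leq t$. The remaining family is thick, and the new condition forces $t\notin G$. For a negation, take the complementary relation.

Suppose that $\varphi(\bar x)$ is $\exists y\,\psi(\bar x,y)$. Apply Proposition~\ref{prop:key} to
\[ E_{\sigma,\bar x}=\{\tau:\sigma<\tau\text{ and }\sigma\cup\tau\qvdash\psi(\bar x,y)\text{ for some }y\}, \]
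and let $\sigma\qvdash\varphi(\bar x)$ hold if $(\sigma,\bar x)\in Q$. Fix a condition $(\sigma,\C)$.

If the relation holds, choose $\tau\in\C\cap E_{\sigma,\bar x}$, with witness $y$. By induction, $(\sigma\cup\tau,\C/\tau)$ has an extension forcing $\psi(\bar x,y)$.

If it fails, choose a thick $\D$ disjoint from $E_{\sigma,\bar x}$. Every extension of $(\sigma,\C\cap\D)$ has a stem $\sigma\cup\tau$ with $\tau\notin E_{\sigma,\bar x}$. By induction, for each $y$ it has a further extension forcing $\neg\psi(\bar x,y)$, so it does not force $\psi(\bar x,y)$. Hence $(\sigma,\C\cap\D)$ forces $\neg\varphi(\bar x)$.

A disjunction is handled in the same way, with $y$ ranging over the two disjuncts.
\end{proof}

\section{Strong cone avoidance for arithmetic reductions}\label{s:arith}

So far, nothing has depended on the instance. Now fix $f:[\omega]^2\to k$ and put $i=\lambda^U(f)$. Choose a color $j$ such that
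\[ L=\{m\geq1:c_m(f)=j\} \]
is infinite, and use this $L$ in Section~\ref{s:forcing}. Let $\C_f$ be the family of finite sets on which $f^U$ is constantly $i$, and which have a block decomposition with color $j$ inside the blocks and color $i$ across them.

\begin{lemma}\label{lem:cf}
The family $\C_f$ is thick.
\end{lemma}

\begin{proof}
Clearly $\emptyset\in\C_f$. Let $\tau\in\C_f$. By Proposition~\ref{prop:tower}, in a typical nest $b$ every pair of level $m$ has color $c_m(f)$. So every $L$-subset of $b$ is homogeneous for color $j$. Moreover, $\supp b$ is contained in the set of $y$ above $\tau$ such that $f^U(y)=i$ and $f(x,y)=i$ for all $x\in\tau$, since this set is in $U$. Hence any non-empty $L$-subset of $b$ can be added to $\tau$ as a new block.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:arith}]
Fix a formula $\varphi(x)$, an index $e$ and a condition with stem $\sigma$. The set $\{x:\sigma\qvdash\varphi(x)\}$ is arithmetic, so it differs from $B_e$ at some $x$. By Lemma~\ref{lem:question}, some extension forces $\varphi(x)$ with $x\notin B_e$, or forces $\neg\varphi(x)$ with $x\in B_e$. Such conditions are therefore dense. So are the conditions with arbitrarily long stems.

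Take a filter containing $(\emptyset,\C_f)$ that meets these countably many dense sets and decides every sentence. Its set $H$ is infinite, and no $B_e$ is arithmetic in $Z\oplus H$.

Arbitrarily long initial segments of $H$ belong to $\C_f$. If $i=j$, then $H$ is homogeneous. Otherwise, cut $H$ between consecutive elements $x<y$ exactly when $f(x,y)=i$. This agrees with the decomposition of each of those initial segments, so it shows that $H$ is block-homogeneous.
\end{proof}

\section{Strong cone avoidance for hyperarithmetic reductions}\label{s:hyp}

We now prove Main Theorem~\ref{main:hyp}. Fix $Z$, the sets $B_i$, and $f:[\omega]^n\to k$.

\subsection{The ground model}

We use the classical method of forcing over an ill-founded $\omega$-model. It rests on two standard facts (see \cite{gkt} and \cite[Chapter VIII]{simpson}).
\begin{itemize}
\item (Gandy, Kreisel and Tait) If no $B_i$ is hyperarithmetic in $Z$, then every non-empty $\Sigma^1_1(Z)$ class has a member computing none of the $B_i$.
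\item (Kleene) An $\omega$-model of $\Delta^1_1$-comprehension contains every set that is hyperarithmetic in one of its members.
\end{itemize}

Let $T$ be a finite fragment of $\mathsf{ZFC}$ large enough to carry out the arguments below, and to prove that the forcing defined below forces $\Delta^1_1$-comprehension. The latter scheme is finitely axiomatizable. By reflection, $T$ has countable $\omega$-models containing $Z$. Code such a model as a structure on $\omega$ together with the enumeration of its integers. The codes form a non-empty $\Sigma^1_1(Z)$ class, and a code computes every subset of $\omega$ in its model. We can therefore fix a countable $\omega$-model $V$ of $T$ that contains $Z$ and none of the $B_i$.

The model $V$ need not be well-founded. Its extension by a $V$-generic filter is the structure of names modulo forced equality, and the forcing theorem holds for it as usual~\cite{corazza}. The extension is again an $\omega$-model, because it is dense to decide the value of a name for an integer.

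\subsection{Forcing conditions}

Work in $V$, and fix a non-principal ultrafilter $U$ on $\omega$. A \emph{$U$-tree} is a family $S$ of finite sets that contains $\emptyset$, is closed under initial segments, and satisfies
\[ \{y:\tau<\{y\}\text{ and }\tau\cup\{y\}\in S\}\in U\qquad\text{for all }\tau\in S. \]
The intersection of two $U$-trees is a $U$-tree. A condition is a pair $(\sigma,S)$, where $S$ is a $U$-tree whose members lie above $\sigma$. Its extensions are the conditions $(\sigma\cup\tau,S')$ with $\tau\in S$ and $S'\subseteq S/\tau$. This is Laver forcing relative to $U$. The next lemma is standard (see~\cite{js}), and we recall its proof.

\begin{lemma}[in $V$]\label{lem:laver}
Let $(\sigma,S)$ be a condition.
\begin{enumerate}
\item[(1)] For every sentence $\varphi$, some condition $(\sigma,S')$ with $S'\subseteq S$ decides $\varphi$.
\item[(2)] For every dense open set $D$, there is a $U$-tree $S'\subseteq S$ such that every infinite branch of $S'$ has an initial segment $\tau$ with $(\sigma\cup\tau,S'/\tau)\in D$.
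\end{enumerate}
\end{lemma}

\begin{proof}
We may ignore $S$ and intersect with it at the end. For (1), call a finite set \emph{good} if it is the stem of a condition forcing $\varphi$. For (2), call it good if the conclusion holds for it.

In both cases, if $\sigma\cup\{y\}$ is good for $U$-almost every $y$, then $\sigma$ is good: attach the witnessing trees to a common root. Consequently, if $\sigma$ is not good, the sets $\tau>\sigma$ such that $\sigma\cup\tau'$ is not good for any initial segment $\tau'$ of $\tau$ form a $U$-tree $S'$. No extension of $(\sigma,S')$ has a good stem. In case (1), this condition forces $\neg\varphi$. In case (2), we contradict density, since the stem of any condition in $D$ is good.
\end{proof}

\subsection{Homogeneous blocks}

Call a family $\B\in V$ of finite sets a \emph{bar} if, in $V$, there is a $U$-tree every infinite branch of which has an initial segment in $\B$. For example, $[\omega]^r$ is a bar. We now step outside $V$.

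\begin{lemma}\label{lem:q}
There is an ultrafilter $q$ on the finite subsets of $\omega$ that contains each of the following sets:
\begin{enumerate}
\item[(1)] $\{F:\{t\}<F\}$, for $t\in\omega$;
\item[(2)] $\{F:$ some subset of $F$ is in $\B\}$, for a bar $\B$;
\item[(3)] $\{F:g$ is constant on $[F]^r\}$, for $r\leq n$ and a finite coloring $g$ of $[\omega]^r$, whether or not $g\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
We check the finite intersection property. Fix $t$, finitely many bars, and a number $d$ of colors. Call $F$ \emph{suitable} for $g:[\omega]^{\leq n}\to d$ if it lies above $t$, contains a member of each of these bars, and $g$ is constant on $[F]^r$ for each $r\leq n$. By taking products of colorings, it suffices to show that every such $g$ has a suitable set.

First argue in $V$, with $g\in V$. Let $S$ be the intersection of $U$-trees witnessing the bars. Put $g_0=g$ and $g_{r+1}(u)=\lim_{y\to U}g_r(u\cup\{y\})$ for $|u|+r+1\leq n$. Build a branch of $S$ above $t$, choosing each new element $y$ so that $g_r(u\cup\{y\})=g_{r+1}(u)$ for all relevant $r$ and all subsets $u$ of the elements already chosen. At each step, $U$-almost every $y$ will do. On this branch $g(u)=g_{|u|}(\emptyset)$, so a long enough initial segment is suitable.

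By K\"onig's lemma in $V$, there is an integer $N$ such that every coloring $[N]^{\leq n}\to d$ has a suitable subset of $N$. This is a finite statement, and $V$ is an $\omega$-model. So it is true, and applies to the restrictions of colorings outside $V$.
\end{proof}

Let $a$ be a finite sequence of positive integers, and let $u$ be a finite set with $|u|+\sum a=n$. We define a color $f_a(u)$ by recursion on the length of $a$. If $a$ is empty, put $f_a(u)=f(u)$. If $a=(r)^\frown a'$, let $f_a(u)$ be the color such that, for $q$-almost every $F$,
\[ f_{a'}(u\cup v)=f_a(u)\qquad\text{for all }v\in[F]^r. \]
It exists and is unique by Lemma~\ref{lem:q}. Put $\chi(a)=f_a(\emptyset)$ for each composition $a$ of $n$.

Call a sequence $F_0<\dots<F_{s-1}$ of non-empty finite sets \emph{correct} if
\[ f_a(u)=\chi(\type(u)^\frown a) \]
whenever $u\subseteq\bigcup_{i<s}F_i$ and $|u|+\sum a=n$. The empty sequence is correct.

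\begin{lemma}\label{lem:correct}
Given a correct sequence, $q$-almost every $F$ has the property that appending any non-empty subset of $F$ yields a correct sequence.
\end{lemma}

\begin{proof}
Almost every $F$ lies above the sequence and satisfies the finitely many equations $f_a(u\cup v)=f_{(|v|)^\frown a}(u)$, where $u$ is contained in the old blocks, $v\subseteq F$ is non-empty, and $|u|+|v|+\sum a=n$. By correctness, the right-hand side equals $\chi(\type(u)^\frown(|v|)^\frown a)$. This is $\chi(\type(u\cup v)^\frown a)$, as required.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:hyp}]
List the dense open sets of $V$ as $D_0,D_1,\dots$. Also list the pairs $(\dot X,i)$, where $\dot X\in V$ is a name for a subset of $\omega$. We build a decreasing sequence of conditions. At stage $s$, the current condition $(\sigma,S)$ has as its stem the union of a correct sequence $F_0<\dots<F_{s-1}$.

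First let $(\dot X,i)$ be the $s$th pair. The set
\[ Y=\{x:\text{some condition with stem $\sigma$ forces }x\in\dot X\} \]
belongs to $V$, so it differs from $B_i$ at some $x$. If $x\in Y\setminus B_i$, shrink $S$ so as to force $x\in\dot X$. If $x\in B_i\setminus Y$, Lemma~\ref{lem:laver}(1) lets us shrink $S$ so as to force $x\notin\dot X$. The stem is unchanged in both cases.

Next, let $S'\subseteq S$ be given by Lemma~\ref{lem:laver}(2) for $D_s$. Since $D_s$ is open,
\[ \B=\{\tau\in S':|\tau|>s\text{ and }(\sigma\cup\tau,S'/\tau)\in D_s\} \]
is a bar. Choose $F$ that satisfies Lemma~\ref{lem:correct} and has a subset $\tau\in\B$. Put $F_s=\tau$ and pass to the condition $(\sigma\cup\tau,S'/\tau)$.

The set $H=\bigcup_sF_s$ is block-homogeneous with map $\chi$, and $|F_s|>s$. The conditions generate a $V$-generic filter whose generic real is $H$. By the first half of each stage, the extension contains none of the $B_i$. It is an $\omega$-model of $\Delta^1_1$-comprehension containing $Z\oplus H$. So no $B_i$ is hyperarithmetic in $Z\oplus H$.
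\end{proof}

Given $g:[\omega]^n\to\omega$, a set $H$ is \emph{free} if $g(u)\notin H\setminus u$ for all $u\in[H]^n$. It is \emph{thin} if $g$ omits some value on $[H]^n$, and a \emph{rainbow} if $g$ is injective on $[H]^n$. The free set and thin set theorems assert that infinite free and thin sets exist. The rainbow Ramsey theorem asserts that an infinite rainbow exists when the preimages of $g$ have bounded size.

\begin{corollary}\label{cor:free}
The Erd\H{o}s-Moser theorem, and the free set, thin set and rainbow Ramsey theorems in every dimension, admit strong cone avoidance for hyperarithmetic reductions.
\end{corollary}

\begin{proof}
For $\EM$, block-homogeneous sets are transitive. For the others, let $R$ map each $u\in[\omega]^n$ to a set of at most $d$ integers. Color $w=\{w_0<\dots<w_n\}$ by $\{i\leq n:w_i\in R(w\setminus\{w_i\})\}$, and take $H$ from Main Theorem~\ref{main:hyp}.

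Suppose that $i$ belongs to the color of some $w\in[H]^{n+1}$. Using blocks of size greater than $n+d$, we find $u\in[H]^n$ and $d+1$ elements $y\in H\setminus u$ such that $u\cup\{y\}$ has the same type as $w$ and has $y$ in position $i$. All these $y$ lie in $R(u)$, which is impossible. Hence $R(u)\cap H\subseteq u$ for all $u\in[H]^n$.

With $R(u)=\{g(u)\}$, the set $H$ is free, and $H\setminus\{\min H\}$ is thin. With $R(u)=\bigcup\{v:g(v)=g(u)\}$, the set $H$ is a rainbow.
\end{proof}

\section{Optimality}\label{s:opt}

Fix increasing functions $\mu_0,\mu_1,\dots$ with $\mu_0(x)=x+1$ and $\mu_s(x)<\mu_{s+1}(x)$, such that $\mu_s\leq_T\emptyset^{(s)}$ and every function dominating $\mu_s$ computes $\emptyset^{(s)}$. They are obtained by iterating the settling time of the jump. For $x<y$, put
\[ \gap(x,y)=\max\{s:\mu_s(x)\leq y\}. \]
This function is non-increasing in $x$ and non-decreasing in $y$.

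\subsection{Block patterns}

The coding by sparsity in the next proof comes from~\cite{cp,patey}. The fact that fast-growing functions encode $\mathcal{O}$ is classical (see~\cite{solovay}).

\begin{proof}[Proof of Main Theorem~\ref{main:class}]
A block-homogeneous set realizes only block patterns. So (1) follows from Main Theorems~\ref{main:arith} and~\ref{main:hyp}.

For (2), choose a path through each ill-founded computable subtree of $\omega^{<\omega}$. Let $\mu$ be increasing, everywhere at least $\mu_1$, and dominate all these paths. Suppose that $h$ dominates $\mu$. Then $h$ computes $\emptyset'$. Also, by K\"onig's lemma, a computable tree is ill-founded if and only if, for some constant $c$, it has infinitely many nodes bounded by $h+c$. So $\mathcal{O}$ is arithmetic in $h$.

Let $P\in\W$ be a block pattern on $m$ points, with map $\chi$. Cut each $u\in[\omega]^n$ between consecutive elements $x<y$ exactly when $y>\mu(x)$. Let $f(u)$ be the value of $\chi$ on the resulting composition.

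Let $H$ be infinite. Suppose that $H$ contains $m$-element sets $E$ with $\max E\leq\mu(\min E)$ and $\min E$ arbitrarily large. Then subsets of such sets, placed far enough apart, realize $P$. Hence, if $H$ is a solution, the function sending $x$ to the $m$th element of $H$ above $x$ dominates $\mu$. Every solution therefore computes $\emptyset'$ and makes $\mathcal{O}$ arithmetic. This proves (2).

Finally, a block pattern has at most $2^{n-1}$ colors. With $n$ blocks of size $n$ and $\chi$ injective, it has exactly that many. Taking for $\W$ the patterns with more than $\ell$ colors gives the last claim.
\end{proof}

\subsection{Arithmetic reductions in higher dimensions}

We use the theorem of Enderton and Putnam~\cite{ep}: if $X$ computes every arithmetic set, then $\emptyset^{(\omega)}\leq_TX''$. Say that a word $t_1\cdots t_r$ \emph{recurs} in $H$ if there are $x_0<\dots<x_r$ in $H$, with $x_0$ arbitrarily large, such that $\gap(x_{i-1},x_i)=t_i$ for all $i$.

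\begin{lemma}\label{lem:words}
Let $H$ be an infinite set in which $\emptyset^{(\omega)}$ is not arithmetic, and fix $n\geq2$. There are $s_1<s_2<\cdots$ such that every word of length less than $n$ over these letters recurs in $H$.
\end{lemma}

\begin{proof}
Put $s_0=0$, and suppose that the claim holds for words over $s_1,\dots,s_r$. A \emph{unit} is a finite subset of $H$ containing an occurrence of each such word. For $r=0$, this just means a non-empty finite subset. Units exist above every bound.

Let $h(x)$ be the least $y$ such that the interval $(x,y)$ contains units $E_1<\dots<E_x$ with $\gap(\max E_i,\min E_{i+1})>s_r$ for all $i<x$. This function is arithmetic in $H$, so by the theorem of Enderton and Putnam it does not dominate all the $\mu_s$. Fix $t$ such that $h(x)<\mu_t(x)$ for infinitely many $x$. For such $x$ and all $i<j$,
\[ s_r<\gap(\max E_i,\min E_j)<t. \]
When $x$ is large, the finite Ramsey theorem gives $n+2$ of these units on which this value is constant. Some constant $s_{r+1}$ occurs for infinitely many $x$.

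Discard the first and last of the $n+2$ units. By monotonicity, $\gap(y,z)=s_{r+1}$ whenever $y<z$ come from different remaining units: the lower bound comes from these two units, and the upper bound from the two discarded ones. A word of length less than $n$ over $s_1,\dots,s_{r+1}$ is cut by its letters $s_{r+1}$ into at most $n$ words over the earlier letters. Realizing these in successive units realizes the whole word.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:lower}]
Given $x_1<\dots<x_n$, call an index $i<n$ \emph{near} if $\gap(x_i,x_{i+1})<x_i$. Color the tuple by its set of near indices, together with the weak order that the numbers $\gap(x_i,x_{i+1})$ induce on this set. The number of colors is
\[ \sum_{j\leq n-1}\binom{n-1}{j}\beta_j=2\beta_{n-1}. \]

Let $H$ be an infinite set in which $\emptyset^{(\omega)}$ is not arithmetic, and fix a color. Represent its weak order by assigning letters among $s_1,\dots,s_{n-1}$ to the near indices. The other indices separate these letters into words, possibly empty. By Lemma~\ref{lem:words}, we can realize these words one after another in $H$ above $s_{n-1}$, far enough apart that the separating indices are not near. So the color occurs on $H$.
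\end{proof}

\subsection{Failure of layerwise cone avoidance}

\begin{proposition}\label{prop:layer}
For every $\ell\geq1$, there is a coloring $f:[\omega]^2\to\ell+1$ such that $\emptyset^{(\ell)}\leq_TH^{(\ell-1)}$ for every infinite set $H$ omitting a color. In particular, the complement of $\emptyset^{(\ell)}$ is not $\Sigma^0_\ell$, but is $\Sigma^0_\ell(H)$ for every such $H$.
\end{proposition}

\begin{proof}
Put $f(x,y)=\min(\gap(x,y),\ell)$. Every infinite set uses color $\ell$, so $H$ omits some $i<\ell$. Given $x$, use $H\oplus\emptyset^{(i)}$ to find $y\geq x$ and $z\geq\mu_i(y)$, both in $H$. Since color $i$ is omitted, $z\geq\mu_{i+1}(y)\geq\mu_{i+1}(x)$. Hence $\emptyset^{(i+1)}\leq_TH\oplus\emptyset^{(i)}\leq_TH^{(i)}$. Taking $\ell-1-i$ further jumps completes the proof.
\end{proof}

Thus two colors suffice for the arithmetic hierarchy as a whole, although no fixed number of colors suffices for all of its individual levels.

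\end{document}
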